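# Lower Bounds for Dynamic Set Cover with Constant Frequency

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask how well the *linear program* for set cover can be tracked while elements arrive and depart. NP-hardness is no obstacle here, and with unit costs neither is recourse. We show that update time is an obstacle, even when all costs are 1 and every element lies in a constant number $f$ of the $m$ sets.

- Unless triangles can be detected in almost linear time, there are constants $f$ and $\varepsilon>0$ for which a $(1+\varepsilon)$-competitive fractional cover requires $m^{\Omega(1)}$ amortized update time. This excludes every dynamic approximation scheme with update time $g(f,\varepsilon)\,m^{o(1)}$.
- Under the Boolean matrix multiplication conjecture, combinatorial algorithms need $m^{1-o(1)}$ update time already for $f=6$ and a fixed $\varepsilon$. Moreover, for constant $f$, a combinatorial algorithm with subpolynomial update time has competitive ratio $\Omega(\log f)$.

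The earlier lower bounds known to us need either unbounded frequency or polynomially small $\varepsilon$. Our proofs use a fractional cover to discard most of the vertices of a triangle query, and use hypergraphs with many large induced matchings to repeat this step at constant accuracy.

## 1 Introduction

In dynamic set cover, a family of $m$ sets is fixed, the elements to be covered change over time, and an algorithm must keep a cheap cover. Gupta, Krishnaswamy, Kumar and Panigrahi [GKKP17] studied two limits on such an algorithm: the number of changes to the cover (*recourse*) and the time spent on them (*update time*). For $n$ active elements, each in at most $f$ sets, they obtained ratio $O(\log n)$ in time $O(f\log n)$ and ratio $O(f^3)$ in time $O(f^2)$. The ratios have since been lowered to $(1+\varepsilon)\ln n$ and $(1+\varepsilon)f$ [AAG+19, BHN19, SU23], which is where static hardness of approximation begins.

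Static hardness concerns rounding, so it does not tell us what is lost by being *dynamic*. To isolate that loss, one should ask for a fractional cover. A near-optimal fractional cover can be computed in near-linear time. It can be maintained in polylogarithmic amortized time if elements only arrive or only depart [BKS23]. With unit costs, an $O(1)$-competitive fractional cover can be maintained under arbitrary updates with $O(1)$ recourse [GKKP17, Theorem E.1].

This leaves a basic question. *For constant $f$, can a near-optimal fractional cover be maintained quickly under both arrivals and departures?* We give a conditional negative answer.

### 1.1 Our Results

All our bounds hold for unit costs, amortized update time, and randomized algorithms facing an oblivious adversary. They hold even if the fractional cover is compared with the optimal *integral* cover.

The *Triangle Hypothesis* [AV14] says that for some $\delta>0$, no algorithm decides in time $O(M^{1+\delta})$ whether an $M$-edge graph has a triangle. It excludes only almost linear time. For comparison, the classical algorithm [AYZ97] would take $M^{4/3+o(1)}$ time even if the matrix multiplication exponent were 2.

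**Theorem 1.1 (No Approximation Scheme).** *For every $\delta\in(0,1]$ there are $f=O(1/\delta)$ and $\varepsilon=2^{-O(1/\delta)}$ with the following property. If dynamic fractional set cover of frequency $f$ has a $(1+\varepsilon)$-competitive algorithm with update time $m^{\delta/4}$, then triangles in $M$-edge graphs can be detected in randomized time $O(M^{1+\delta})$.*

Our second theorem gives a specific frequency and handles every constant ratio. For $c\in(0,1]$, let $\mathsf{Tri}(c)$ be triangle detection in tripartite graphs with parts $A_1,A_2,J$, where $|A_1|,|A_2|\le N$, $|J|\le N^c$, and the subgraph between $A_1$ and $A_2$ has maximum degree at most $N^c$. Scanning this subgraph once per vertex of $J$ takes time $O(N^{1+2c})$. Let $\varepsilon_0:=1/(3\cdot2^{20})$.

**Theorem 1.2 (Frequency versus Ratio).** *Fix $c\in(0,1]$. Either of the following gives a randomized $O(N^{1+2c-\eta})$-time algorithm for $\mathsf{Tri}(c)$, for some $\eta>0$:*

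*(a) a $(1+\varepsilon_0)$-competitive algorithm for frequency $6$ with update time $m^{c-\delta}$, for some $\delta\in(0,c)$;*

*(b) for some constant $\alpha\ge1$ and $K:=\lceil2\alpha/\varepsilon_0\rceil$, an $\alpha$-competitive algorithm for frequency $3\cdot2^K$ with update time $m^{c/(4K)}$.*

The reductions do not use fast matrix multiplication. The problem $\mathsf{Tri}(1)$ is triangle detection in dense graphs, and a truly subcubic combinatorial algorithm for it would refute the Boolean matrix multiplication (BMM) conjecture [VW18]. This gives the second item of the abstract. For small $c$, we know of no algorithm of any kind that improves polynomially on $N^{1+2c}$. If none exists for even one $c>0$, then the $\Omega(\log f)$ bound holds for all algorithms.

Part (b) also separates the two models of [GKKP17] on a polynomial-time solvable problem. A ratio independent of $f$ is possible with constant recourse, but, under these hypotheses, not with subpolynomial update time.

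**Limitations.** We do not reach $f=2$, the case dual to dynamic fractional matching in graphs. Our proofs also use the cover itself, so they do not apply to algorithms that maintain only its value or only a packing.

### 1.2 Our Techniques

**Covers as Certificates.** Suppose we want to know whether a fixed bipartite graph has an edge between vertex sets $R_1$ and $R_2$. Force all other vertices into the cover by inserting singleton elements. If there is no such edge, a $(1+\varepsilon)$-competitive cover puts little weight on $R_1\cup R_2$. Its feasibility then proves that most of these vertices are not on such an edge. This idea is due to Liu [Liu24]. For constant $\varepsilon$ it saves only a constant factor, and it cannot simply be repeated: the remaining vertices are so few that the algorithm can afford to buy them all.

**Selectors.** We therefore represent each vertex by many disjoint tuples of sets, and let many vertices share the same sets. A query switches on exactly the tuples of most of its own vertices, and these fill a constant fraction of all sets. Thus the step can be repeated at every scale. The overhead can be made $M^{o(1)}$ in the limit of large $f$, which leads to Theorem 1.1.

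**Stacking.** For a large ratio $\alpha$, we run $K=O(\alpha)$ instances on the same sets, at different speeds. One cheap solution covers all of them, but weight that spoils the certificate of one instance cannot also spoil that of another. So the algorithm must give useful certificates for at least half of them.

### 1.3 Related Work

The closest result is Liu's [Liu24]. Under the OMv conjecture, it excludes update time $m^{1-\Omega(1)}\,\mathrm{poly}(1/\varepsilon)$ for vertex cover on $m$ vertices. It takes $\varepsilon$ polynomially small, and so does not address fixed $\varepsilon$.

Abboud et al. [AAG+19] and Bhattacharya, Kiss and Saranurak [BKS23] proved lower bounds for large ratios, for set cover and covering LPs respectively. Their instances have unbounded frequency. Both assume SETH, which recent preprints report to be false; see the summary in [Rec26]. On the algorithmic side, constant worst-case recourse has now been combined with ratio $O(\log n)$ and update time $O(f\log n)$ [WSC26].

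Our selectors are a hypergraph form of Ruzsa–Szemerédi graphs [RS78], whose density also controls upper bounds for dynamic matching [BG24, AKK25]. We claim no novelty for the selectors themselves. The construction combines Behrend's use of squared distances [Beh46], the number-on-the-forehead model [CFL83, AS20], and the induced matchings of the hypercube. The binary tree used for stacking follows the halving argument for online fractional covering; see [BN09].

### 1.4 Notation

An arriving element comes with the list of sets containing it. A *fractional cover* $x$ gives each set a nonnegative weight so that every active element receives total weight at least 1. We write $x(X)$ for the weight of a family $X$. An algorithm is *$\alpha$-competitive* if its total weight is always at most $\alpha\cdot\mathsf{Opt}$, where $\mathsf{Opt}$ is the size of the smallest integral cover.

The algorithm has *update time* $T$ if initialization followed by $u$ operations takes time $O((m+u)T)$. An operation is an arrival, a departure, or a read of one coordinate of $x$. A randomized algorithm must be correct throughout any fixed sequence of polynomial length with probability at least $1-m^{-2}$.

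Our reductions use independent copies of the algorithm, and fix the input of each copy before it starts. They use $O(m)$ copies in expectation, so the probability that any copy errs is $o(1)$. We therefore analyze expected running time as if no copy errs, and stop after ten times that bound. The notation $\tilde O$ hides polylogarithmic factors and dependence on constant parameters.

## 2 Selectors

A *$t$-selector* on a set $P$ of *positions* consists of subsets $P_1,\dots,P_t\subseteq P$ and families $\mathcal M_1,\dots,\mathcal M_t$ of triples from $P$, with two properties.

- *Size.* The families have equal size, at least $|P|/96$. The triples within each family are pairwise disjoint.
- *Selection.* A triple of $\mathcal M_i$ is contained in $P_j$ if and only if $i=j$.

**Lemma 2.1.** *There is an absolute integer $c_0\ge1$ such that for all $t\ge2$ and $p\ge t^{c_0}$, a $t$-selector on $p$ positions can be constructed in time $\tilde O(tp)$.*

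*Proof.* Set
$$L=\lceil\log_2t\rceil,\qquad B=\lceil\sqrt L\rceil+1,\qquad d=\lceil L/\log_2B\rceil,\qquad q=dB^2.$$
Then $B^d\ge t$ and $q\le9L^2$. Choose distinct $a_1,\dots,a_t\in\{0,\dots,B-1\}^d$. In the group $\Gamma=\mathbb Z_q^{d+2}$, define
$$\phi_i=(a_i,\ \|a_i\|^2,\ 1),\qquad \psi_j=(-2a_j,\ 1,\ \|a_j\|^2).$$
Their inner product is $\|a_i-a_j\|^2$ modulo $q$. Since this squared distance is less than $q$,
$$\langle\phi_i,\psi_j\rangle=0\iff i=j.\tag{1}$$
Let $r=5L$. As $\binom r2\ge q$, we can fix an injection $\kappa$ from $\mathbb Z_q$ to the two-element subsets of $[r]$.

*Positions.* A position is a tuple $(h,u,v,Y,Z)$ with $h\in\mathbb Z_3$, $u,v\in\Gamma$ and $Y,Z\subseteq[r]$. It belongs to $P_j$ if
$$\kappa(\langle u,\psi_j\rangle)\cap Y=\emptyset\qquad\text{and}\qquad\kappa(\langle v,\psi_j\rangle)\subseteq Z.$$
There are $p_0=3|\Gamma|^24^r$ positions. Since $\log q=O(\log B)$, we have $\log|\Gamma|=O(L)$. Hence $p_0\le t^{c_0}$ for an absolute integer $c_0$.

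*Triples.* Fix $i$. Choose $u_0,u_1,u_2\in\Gamma$ with sum $\phi_i$, and let $C_h=\kappa(\langle u_h,\psi_i\rangle)$. For each $h$, number the subsets of $[r]\setminus C_h$ by the residues modulo $2^{r-2}$. Choose sets $Y_h\subseteq[r]\setminus C_h$ whose three numbers sum to zero. For each such choice, put into $\mathcal M_i$ the triple
$$\bigl\{(h,\ u_h,\ u_{h+1},\ Y_h,\ Y_{h+1}\cup C_{h+1}):h\in\mathbb Z_3\bigr\}.$$

Given $i$, any one position of this triple determines all three $u_h$, hence all $C_h$, and hence all $Y_h$. So the triples of $\mathcal M_i$ are disjoint, and there are $|\Gamma|^24^{r-2}=p_0/48$ of them.

*Selection.* The triple lies in $P_i$ by construction. Suppose that it lies in $P_j$, and consider the pair $\kappa(\langle u_h,\psi_j\rangle)$. Position $h-1$ shows that this pair is contained in $Y_h\cup C_h$. Position $h$ shows that it avoids $Y_h$. It therefore equals $C_h$, which means $\langle u_h,\psi_j\rangle=\langle u_h,\psi_i\rangle$. Summing over $h$ gives $\langle\phi_i,\psi_j\rangle=\langle\phi_i,\psi_i\rangle=0$, so $j=i$ by (1).

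For general $p$, take $\lfloor p/p_0\rfloor$ disjoint copies and add unused positions. The copies occupy at least $p/2$ positions, so each family has at least $p/96$ triples. Listing all sets and triples takes time $\tilde O(tp)$. ∎

## 3 The Shrinking Framework

Let $E\subseteq A_1\times A_2$ be a bipartite graph. Fix an integer $k\ge1$ and a constant $\sigma<1$ such that $1/\sigma$ is a power of two, and put
$$\varepsilon:=\frac{\sigma^2}{12288\,k}.\tag{2}$$

- *Jobs.* A *job of type $(s_1,s_2)$* is a pair $(R_1,R_2)$ with $R_i\subseteq A_i$ and $|R_i|\le s_i$.
- *Witnesses.* A *witness* for this job is an edge of $E\cap(R_1\times R_2)$.
- *Shrinking.* To *shrink* the job is to find $S_i\subseteq R_i$ with $|S_i|\le\sigma s_i$ such that every witness has an endpoint in $S_1$ or $S_2$.

The *children* of a shrunk job are $(S_1,R_2)$ and $(R_1,S_2)$, of types $(\sigma s_1,s_2)$ and $(s_1,\sigma s_2)$. The job has a witness if and only if one of its children does.

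### 3.1 The Gadget

One set cover instance will serve all jobs of a given type. Let $b_i=16s_i/\sigma$. Choose an integer $t\ge2$ and a common multiple $z$ of $b_1,b_2$ such that, for $i=1,2$,
$$t^k\ge\lceil|A_i|/b_i\rceil\qquad\text{and}\qquad p_i:=z/b_i\ge t^{c_0}.\tag{3}$$

> **Buckets.** Pad $A_i$ with dummy vertices up to the next multiple of $b_i$, and split it uniformly at random into $b_i$ equal buckets. Give the vertices of each bucket distinct labels in $[t]^k$.
>
> **Sets.** Each bucket of $A_i$ gets $k$ private copies of a $t$-selector on $p_i$ positions. The sets of the instance are all these positions. They form a family $W$ of size $w=2kz$.
>
> **Tuples.** Let vertex $a$ have label $(j_1,\dots,j_k)$. Its $\nu$-th *tuple* is the union, over $h\in[k]$, of the $\nu$-th triple of $\mathcal M_{j_h}$ in the $h$-th selector of its bucket.
>
> **Elements.** For each edge $(a_1,a_2)\in E$, each tuple $\tau_1$ of $a_1$ and each tuple $\tau_2$ of $a_2$, create an element lying in exactly the sets $\tau_1\cup\tau_2$.

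Every element has frequency $6k$. Every vertex of $A_i$ has at least $p_i/96$ tuples, and they are pairwise disjoint. There are at most $|E|p_1p_2$ elements, and the gadget can be built in time $\tilde O((|E|+1)p_1p_2+|A_1|+|A_2|+w)$.

Now consider a job $(R_1,R_2)$ chosen independently of the buckets. A vertex of $R_i$ is *isolated* if its bucket contains no other vertex of $R_i$. For each isolated vertex, with label $(j_1,\dots,j_k)$, switch on the positions $P_{j_h}$ in the $h$-th selector of its bucket, for all $h$. Let $\mathsf{On}$ be the set of positions switched on, and let $\mathsf{Off}=W\setminus\mathsf{On}$. The job is *crowded* if, for some $i$, more than $\sigma s_i/2$ vertices of $R_i$ are not isolated.

**Lemma 3.1.**

*(i) The job is crowded with probability at most $1/4$.*

*(ii) If the job has no witness, then $\mathsf{Off}$ covers all elements of the gadget.*

*(iii) Suppose the job is not crowded. Given a fractional cover $x$ of the gadget with $x(\mathsf{On})\le\varepsilon w$, the job can be shrunk in time $O(w)$.*

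*Proof.* (i) Two given vertices share a bucket with probability at most $1/b_i$. The expected number of non-isolated vertices in $R_i$ is therefore at most $s_i^2/b_i=\sigma s_i/16$. By Markov's inequality, each side is responsible for probability at most $1/8$.

(ii) By the selection property, a tuple of $a\in A_i$ lies inside $\mathsf{On}$ if and only if $a$ is an isolated vertex of $R_i$. So an element with no set in $\mathsf{Off}$ comes from a witness.

(iii) Call an isolated vertex *heavy* if each of its tuples has weight at least $1/2$. Let $S_i$ consist of the heavy and the non-isolated vertices of $R_i$. If a witness avoided both $S_1$ and $S_2$, each of its endpoints would have a tuple of weight below $1/2$. The element formed from these two tuples would not be covered, a contradiction.

Isolated vertices lie in different buckets, so all their tuples are disjoint subsets of $\mathsf{On}$. In particular, $S_1$ and $S_2$ can be computed in time $O(w)$. A heavy vertex of $R_i$ accounts for weight at least
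$$\frac{p_i}{192}=\frac{\sigma z}{3072\,s_i}.$$
Since $x(\mathsf{On})\le2\varepsilon kz$, there are at most $6144\,\varepsilon ks_i/\sigma=\sigma s_i/2$ heavy vertices in $R_i$. The job is not crowded, so $|S_i|\le\sigma s_i$. ∎

### 3.2 Shrinking a List of Jobs

**Lemma 3.2.** *Suppose there is a $(1+\varepsilon)$-competitive algorithm for frequency $6k$, with update time $T$ on $m\ge w+|A_1|+|A_2|$ sets. Given $L$ jobs of one type, we can either conclude that one of them has a witness or shrink all of them, in expected time*
$$\tilde O\bigl(((|E|+1)p_1p_2+Lw+m)\,T\bigr).$$

*Proof.* Repeat the following pass until every job is shrunk. Sets outside $W$ are left unused.

> **Pass.** Sample a gadget and insert its elements into a fresh copy of the algorithm. For each remaining job that is not crowded:
>
> 1. For every $v\in\mathsf{Off}$, insert an element lying only in the set $v$.
> 2. Read $x$ on $W$. If $x(W)>(1+\varepsilon)|\mathsf{Off}|$, report that there is a witness. Otherwise shrink the job by Lemma 3.1(iii).
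> 3. Delete the elements inserted in step 1.

If the job has no witness, then $\mathsf{Opt}\le|\mathsf{Off}|$ by Lemma 3.1(ii), so reports are correct. The singleton elements force $x(\mathsf{Off})\ge|\mathsf{Off}|$. Hence, when there is no report, $x(\mathsf{On})\le\varepsilon|\mathsf{Off}|\le\varepsilon w$, and Lemma 3.1(iii) applies.

Each job causes $O(w)$ operations in a pass, and survives the pass with probability at most $1/4$. The expected number of passes is $O(\log(L+2))$. ∎

## 4 Ruling Out an Approximation Scheme

We now prove Theorem 1.1. Let
$$k=\lceil8c_0/\delta\rceil,\qquad \rho=\lceil4/\delta\rceil,\qquad \sigma=2^{-\rho}.$$
Set $f=6k$, and define $\varepsilon$ by (2).

Let $G$ have $M$ edges and no isolated vertices. Take $A_1$ and $A_2$ to be copies of $V(G)$, and let $E$ be the $2M$ ordered adjacent pairs. We say that a job of type $(s,s)$ has *size* $s$. All sizes will be powers of $1/\sigma$.

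> **Start.** For each vertex $v$, create the job $(N_G(v),N_G(v))$. Its size is the smallest power of $1/\sigma$ that is at least $\deg(v)$.
>
> **Descend.** For each size $s>1$, from largest to smallest, apply Lemma 3.2 to all jobs of size $s$. Cut the unshrunk side of every child into at most $1/\sigma$ parts of at most $\sigma s$ vertices each. This replaces each job by at most $2/\sigma$ jobs of size $\sigma s$.
>
> **Finish.** Decide each job of size 1 by one lookup in $E$.

Answer "triangle" if and only if a witness is reported or found.

**Correctness.** The initial job of $v$ has a witness exactly when $v$ lies on a triangle. Shrinking and cutting both preserve whether some job has a witness.

**Running Time.** The sizes of the initial jobs sum to at most $2M/\sigma$. Replacing a job at most doubles its contribution to the sum of sizes. An initial job has size at most $M/\sigma$, so it has at most $1+(\log_2M)/\rho$ generations of descendants. Thus the number $L_s$ of jobs of size $s$ satisfies
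$$sL_s=O(M^{1+1/\rho})=O(M^{1+\delta/4}).$$

For every size, use $t=\lceil(2M)^{1/k}\rceil$ and $z=b_1t^{c_0}$. These satisfy (3), with $p_1=p_2=t^{c_0}=O(M^{\delta/8})$ and $w=O(sM^{\delta/8})$. A common value $m=\Theta(M^{1+\delta/8})$ serves all sizes, and then $T=m^{\delta/4}=O(M^{\delta/2})$. By Lemma 3.2, each of the $O(\log M)$ sizes takes expected time
$$\tilde O\bigl((M^{1+\delta/4}+M^{1+3\delta/8})\,M^{\delta/2}\bigr)=\tilde O(M^{1+7\delta/8}).$$
The cutting and the lookups cost less. This proves Theorem 1.1. ∎

## 5 Frequency versus Ratio

For Theorem 1.2, take $k=1$ and $\sigma=1/16$. The gadgets then have frequency 6, and (2) gives $\varepsilon=\varepsilon_0$.

Consider an instance of $\mathsf{Tri}(c)$, with $N$ rounded up to a power of two. Let $D=\Theta(N^c)$ bound both $|J|$ and the maximum degree of the graph $E$ between $A_1$ and $A_2$. Each vertex of $J$ defines a *root job* of type $(N,N)$, formed by its two neighborhoods. There is a triangle exactly when some root job has a witness.

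Here we stop shrinking early. Let $\theta=16^H\le N$ be a small power of $N$, chosen below. Jobs have types $(N/16^{h_1},N/16^{h_2})$ with $0\le h_1,h_2\le H$. A job is *thin* if $h_1=H$ or $h_2=H$. Thin jobs are decided directly instead of being shrunk. We use three facts.

1. A root job generates a binary tree of depth at most $2H-1$, and hence fewer than $4^H=\sqrt\theta$ jobs.
2. In a graph of maximum degree $\Delta$, we can decide a job by marking one side and scanning the edges at the other. This takes time $O(N\Delta)$ in general and $O(N+N\Delta/\theta)$ for a thin job.
3. For every type that is not thin, $t=\theta$ and $z=256N\theta^{c_0}$ satisfy (3), with $p_i\le\theta^{c_0+1}$. So all gadgets can use the same family $W$, of size $w=512N\theta^{c_0}$.

### 5.1 Frequency Six

Process the $H^2$ types that are not thin in increasing order of $h_1+h_2$, applying Lemma 3.2 to each. Decide the thin jobs directly. There are at most $\sqrt\theta D$ jobs in all, so the expected time is
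$$\tilde O\bigl(ND\,\theta^{O(1)}T+ND^2/\sqrt\theta\bigr).$$
We can take $m=O(w)$, so $T=O(N^{c-\delta}\theta^{O(1)})$. If $\theta$ is a sufficiently small positive power of $N$, both terms are polynomially below $N^{1+2c}$. This proves Theorem 1.2(a). ∎

### 5.2 An $\Omega(\log f)$ Bound on the Ratio

Recall that $K=\lceil2\alpha/\varepsilon_0\rceil\ge2$. Increasing $D$ by a constant factor, assume $D=\lambda^K$ with $\lambda$ a power of two.

**Levels.** We make $K$ simultaneous attempts at the same instance, one for each *level* $\ell\in[K]$. Level $\ell$ splits $E$ into $\lambda^{\ell-1}$ *pieces* of maximum degree at most $D_\ell=D/\lambda^{\ell-1}$. Since $E$ is bipartite, this can be done in near-linear time by repeatedly halving degrees along Euler trails.

Level $\ell$ starts with one root job for each pair of a piece and a vertex of $J$. Witnesses for this job and its descendants are sought within that piece. Each level keeps its own pending jobs and decides its thin jobs immediately. Finishing *any one* level solves the instance.

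A *batch* consists of $\lambda$ pending jobs with the same level, piece and type. One gadget serves a whole batch.

**Stacking the Gadgets.** The dynamic instance has the sets $W\times\{0,1\}^K$, so $m=2^Kw$. Each level will have a current gadget and a current job. Let $\mathsf{On}_\ell$ be the positions switched on by the current job of level $\ell$, and let $\beta_\ell(v)\in\{0,1\}$ indicate whether $v\in\mathsf{On}_\ell$. Define
$$B_\ell(v)=\{(v,y):y\text{ begins with }\beta_1(v)\cdots\beta_{\ell-1}(v)\,0\}.$$
This family depends only on the current jobs of levels $1,\dots,\ell-1$. A level-$\ell$ gadget element with positions $e\subseteq W$ is inserted as an element lying in the sets $\bigcup_{v\in e}B_\ell(v)$. Its frequency is $6\cdot2^{K-\ell}\le3\cdot2^K$.

**Lemma 5.1.** *Suppose the active elements are those of the $K$ current gadgets, and let $x$ be a fractional cover.*

*(i) If no current job has a witness, then $\mathsf{Opt}\le w$.*

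*(ii) The vector $x^\ell(v):=x(B_\ell(v))$ is a fractional cover of the level-$\ell$ gadget. Moreover, $\sum_\ell x^\ell(\mathsf{On}_\ell)$ is at most the total weight of $x$.*

*Proof.* For (i), choose the set $(v,\beta_1(v)\cdots\beta_K(v))$ for each $v\in W$. It belongs to $B_\ell(v)$ whenever $v\notin\mathsf{On}_\ell$. By Lemma 3.1(ii), these $w$ sets cover every level.

The first claim of (ii) follows from how elements are inserted. For the second, let $v\in\mathsf{On}_\ell$ and $\ell'>\ell$. The strings in $B_\ell(v)$ have a 0 in place $\ell$, while those in $B_{\ell'}(v)$ have a 1 there. So the families $B_\ell(v)$ with $v\in\mathsf{On}_\ell$ are pairwise disjoint. ∎

**The Reduction.** As long as every level $\ell$ has $\lambda^{\ell-1}$ disjoint batches, we perform a *run*. We reserve these batches, sample a gadget for each, start a fresh copy of the algorithm, and call $\mathsf{Load}(1)$.

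> **$\mathsf{Load}(\ell)$.** Take the next reserved batch of level $\ell$ and insert the elements of its gadget. For each job of the batch in turn, make it current, and then call $\mathsf{Load}(\ell+1)$ if $\ell<K$, or $\mathsf{Inspect}$ if $\ell=K$. Finally, delete the gadget's elements.
>
> **$\mathsf{Inspect}$.** Read $x$. If its total weight exceeds $\alpha w$, report a triangle and stop. Otherwise, call the current job of level $\ell$ *light* if $x^\ell(\mathsf{On}_\ell)\le\varepsilon_0w$. Using $x^\ell$, shrink every light job that is neither crowded nor already shrunk.

After the run, shrunk jobs are replaced by their children. Once some level has too few batches, we decide all its pending jobs directly and stop.

**Correctness.** Reports are correct by Lemma 5.1(i). Shrinking is valid by Lemmas 5.1(ii) and 3.1(iii). Hence, until a witness is found, each level has a pending job with a witness if and only if the graph has a triangle.

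**Lemma 5.2.** *The expected number of runs is at most $4(\sqrt\theta D/\lambda+1)$.*

*Proof.* A run contains $\lambda^\ell$ jobs of level $\ell$. Define its *progress* as the sum, over levels, of the fraction of these jobs that it shrinks. A run that reports a triangle is assigned progress $K$.

Consider a run with no report. At each inspection, Lemma 5.1(ii) shows that at most $\alpha/\varepsilon_0\le K/2$ current jobs are not light. All jobs of one level are current during equally many inspections. So the fractions of jobs that are light at least once sum, over the levels, to at least $K/2$. By Lemma 3.1(i), the fractions of crowded jobs sum to at most $K/4$ in expectation. Thus each run has expected progress at least $K/4$, conditioned on the earlier runs.

Level $\ell$ creates at most $\sqrt\theta D\lambda^{\ell-1}$ jobs in total. Each is shrunk at most once, and then contributes $\lambda^{-\ell}$. The total progress is therefore always at most $K(\sqrt\theta D/\lambda+1)$. Dividing by $K/4$ gives the bound. ∎

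**Running Time.** There are three costs to bound.

- *Runs.* Level $\ell$ loads $\lambda^{\ell-1}$ gadgets per run, each with at most $ND_\ell\,\theta^{2c_0+2}$ elements. There are $D$ inspections, each reading $m$ coordinates. So one run takes time $\tilde O(ND\,\theta^{O(1)}T)$.
- *Thin jobs.* At level $\ell$ these cost
$$\sqrt\theta D\lambda^{\ell-1}\cdot O(N+ND_\ell/\theta)=O\bigl(\sqrt\theta\,ND^2/\lambda+ND^2/\sqrt\theta\bigr).$$
- *The last step.* Level $\ell$ has $H^2\lambda^{\ell-1}$ combinations of a piece and a type that is not thin. If it has fewer than $\lambda^{\ell-1}$ disjoint batches, it has at most $(H^2+1)\lambda^\ell$ pending jobs. Deciding them takes time $O(H^2\lambda^\ell ND_\ell)=\tilde O(ND\lambda)$. This is $\tilde O(ND^2/\lambda)$, because $K\ge2$.

By Lemma 5.2, there is an absolute constant $c_1\ge c_0$ such that the total expected time is
$$\tilde O\Bigl(ND^2\bigl(\theta^{c_1}T/\lambda+\theta^{-1/2}\bigr)\Bigr).$$
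Let $\theta$ be the largest power of 16 that is at most $\lambda^{1/(4c_1)}$. Then $m=O(N^2)$, and so $T=m^{c/(4K)}=O(\sqrt\lambda)$. The time becomes $\tilde O(ND^2(\lambda^{-1/4}+\theta^{-1/2}))$, which is $O(N^{1+2c-\eta})$ for some $\eta>0$. This proves Theorem 1.2(b). ∎

## References

- [AAG+19] A. Abboud, R. Addanki, F. Grandoni, D. Panigrahi, B. Saha. Dynamic set cover: improved algorithms and lower bounds. STOC 2019.
- [AKK25] S. Assadi, S. Khanna, P. Kiss. Improved bounds for fully dynamic matching via ordered Ruzsa–Szemerédi graphs. SODA 2025.
- [AS20] N. Alon, A. Shraibman. Algorithmic number on the forehead protocols yielding dense Ruzsa–Szemerédi graphs and hypergraphs. arXiv:2001.00387.
- [AV14] A. Abboud, V. Vassilevska Williams. Popular conjectures imply strong lower bounds for dynamic problems. FOCS 2014.
- [AYZ97] N. Alon, R. Yuster, U. Zwick. Finding and counting given length cycles. Algorithmica, 1997.
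- [Beh46] F. Behrend. On sets of integers which contain no three terms in arithmetical progression. PNAS, 1946.
- [BG24] S. Behnezhad, A. Ghafari. Fully dynamic matching and ordered Ruzsa–Szemerédi graphs. FOCS 2024.
- [BHN19] S. Bhattacharya, M. Henzinger, D. Nanongkai. A new deterministic algorithm for dynamic set cover. FOCS 2019.
- [BKS23] S. Bhattacharya, P. Kiss, T. Saranurak. Dynamic algorithms for packing-covering LPs via multiplicative weight updates. SODA 2023. arXiv:2207.07519.
- [BN09] N. Buchbinder, J. Naor. Online primal-dual algorithms for covering and packing. Mathematics of Operations Research, 2009.
- [CFL83] A. Chandra, M. Furst, R. Lipton. Multi-party protocols. STOC 1983.
- [GKKP17] A. Gupta, R. Krishnaswamy, A. Kumar, D. Panigrahi. Online and dynamic algorithms for set cover. STOC 2017. Theorem numbers refer to the arXiv version.
- [Liu24] Y. P. Liu. On approximate fully-dynamic matching and online matrix-vector multiplication. FOCS 2024. arXiv:2403.02582.
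- [Rec26] Rectangular $k$-wise matrix multiplication, triangle listing, and unified fine-grained refutations. arXiv:2612.27091.
- [RS78] I. Ruzsa, E. Szemerédi. Triple systems with no six points carrying three triangles. Combinatorics (Keszthely, 1976), 1978.
- [SU23] S. Solomon, A. Uzrad. Dynamic $((1+\epsilon)\ln n)$-approximation algorithms for minimum set cover and dominating set. STOC 2023.
- [VW18] V. Vassilevska Williams, R. Williams. Subcubic equivalences between path, matrix, and triangle problems. JACM, 2018.
- [WSC26] Weighted set cover with constant worst-case recourse: from exponential to best-known update time. arXiv:2612.12840.
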